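\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\mB}{\mathrm B}
\newcommand{\me}{\mathrm e}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\DeclareMathOperator{\re}{Re}

\title{Existence and Instability of Large Boundary Layer Solutions for the Outflow Problem of Full Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stationary boundary layers of arbitrary amplitude for the one-dimensional Navier--Stokes--Fourier system with outflow boundary conditions. Wang, Wang and Yu recently classified these layers for the ideal polytropic gas with constant transport coefficients and left their stability open. We extend the classification to every gas of Bethe--Weyl type, with arbitrary smooth positive viscosity and heat conductivity. We then show that large outflow layers can be unstable, already for the ideal gas with constant coefficients. If $\gamma>3$ and the Mach and Prandtl numbers satisfy explicit bounds, there are layers with arbitrarily many unstable eigenvalues, and these layers are nonlinearly unstable. This occurs in each of the subsonic, transonic and supersonic cases.
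\end{abstract}

\tableofcontents

\section{Introduction}

A viscous, heat-conducting gas filling the half-line $\Rp=(0,\infty)$ is governed by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p)_x=(\mu u_x)_x,\\
\bigl[\rho(e+\tfrac12u^2)\bigr]_t+\bigl[\rho u(e+\tfrac12u^2)+pu\bigr]_x=(\kappa\theta_x+\mu uu_x)_x .
\end{cases}
\end{equation}
The unknown $U=(\rho,u,\theta)$ consists of the density, the velocity and the temperature. The viscosity $\mu$ and the conductivity $\kappa$ may be any smooth positive functions of $(\rho,\theta)$. The internal energy $e(v,s)$ is a smooth function of the specific volume $v=1/\rho>0$ and the entropy $s>s_{\min}$, where $s_{\min}\ge-\infty$. The pressure and the temperature are $p=-e_v$ and $\theta=e_s$. We assume the classical conditions of Bethe--Weyl type \cite{Weyl}:
\begin{equation}\label{BW}
\begin{gathered}
p>0,\qquad p_v<0,\qquad p_{vv}>0,\qquad p_s>0,\qquad \theta_s>0,\\
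\theta(v,\cdot)\text{ has range }(0,\infty),\qquad p(0^+,s)=p(v,+\infty)=+\infty .
\end{gathered}
\end{equation}
The basic example is the ideal polytropic gas
\begin{equation}\label{ideal}
p=R\rho\theta,\qquad e=\frac{R\theta}{\gamma-1},\qquad R>0,\quad\gamma>1 .
\end{equation}
In the outflow problem one prescribes
\begin{equation}\label{BC}
U(t,+\infty)=(\rho_+,u_+,\theta_+),\qquad u(t,0)=u_-<0,\qquad \theta(t,0)=\theta_->0,
\end{equation}
with $\rho_+,\theta_+>0$. The far-field Mach number is $M_+=|u_+|/c_+$, where $c_+^2=-v_+^2p_v(v_+,s_+)$.

Stationary solutions of \eqref{NS}, \eqref{BC} are called boundary layers. They are among the expected large-time states on the half-line, see Matsumura \cite{Mat}. Kawashima, Nishibata and Zhu \cite{KNZ} treated the barotropic outflow problem. For the full system, Kawashima, Nakamura, Nishibata and Zhu \cite{KNNZ} constructed layers of small amplitude and proved their asymptotic stability. Large initial perturbations were allowed in \cite{WWZ}, and general gases in \cite{CHS}, always for layers of small amplitude.

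Large layers require a global study of a planar system, of the kind that Gilbarg \cite{Gil} made for shock profiles. Wang, Yang and Yu \cite{WYY} carried this out for the inflow problem. The work closest to ours is that of Wang, Wang and Yu \cite{WWY}. For the gas \eqref{ideal} with constant $\mu$ and $\kappa$, they determined all outflow data that admit a layer, and they left open whether the large layers are time-asymptotically stable.

Nguyen and Zumbrun \cite{NZ} showed that the stability of a large noncharacteristic layer follows from an Evans function condition. For isentropic flow, the analysis and computations of Costanzino, Humpherys, Nguyen and Zumbrun \cite{CHNZ} indicate that this condition always holds. For the full ideal gas, Serre and Zumbrun \cite{SZ} found unstable \emph{inflow} layers when $\gamma>2$. Zumbrun \cite{Zum} refined their analysis and raised the corresponding outflow problem. On the whole line, Humpherys \cite{Hum} has recently proved that strong shocks are spectrally stable for $1<\gamma<3$ and a range of transport ratios. We know of no earlier example of an unstable outflow layer for the ideal gas.

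This paper has two aims. The first is to free the classification of \cite{WWY} from the ideal gas law and from constant coefficients. Explicit nullclines are then not available, and we use an isentrope as a barrier instead. The second is to show that the layers of \cite{WWY} are not all stable. The unstable ones have a cold wall and weak suction, so that a large mass of gas collects near $x=0$. Density waves travel slowly through this region and return a delayed signal to the outer flow. The gain of this feedback loop can be computed exactly, and it can exceed one when $\gamma>3$. We do not decide stability for $1<\gamma\le3$.

Section~\ref{sec:main} states the results. Section~\ref{sec:exist} proves the classification, and Section~\ref{sec:inst} proves instability.

\section{Main Results}\label{sec:main}

A boundary layer solution $U^\mB=(\rho^\mB,u^\mB,\theta^\mB)(x)$ is a smooth time-independent solution of \eqref{NS}, \eqref{BC} with $\rho^\mB,\theta^\mB>0$. We count the constant state as a solution. The boundary data range over the quadrant $\cQ=\{(u,\theta):u<0,\ \theta>0\}$.

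Let $u_+<0$ and $S_+=(u_+,\theta_+)$. If $M_+>1$, there is exactly one other state with the same fluxes of mass, momentum and energy, and it is subsonic (Lemma~\ref{lem:eq}). We denote it by $S_*$ and put
\[
S_\sharp=(u_\sharp,\theta_\sharp)=S_+\quad\text{if }M_+\le1,\qquad S_\sharp=S_*\quad\text{if }M_+>1 .
\]

\begin{theorem}\label{thm:A}
Assume \eqref{BW}, and let $\mu,\kappa$ be smooth positive functions of $(\rho,\theta)$.
\begin{itemize}
\item If $u_+\ge0$, no boundary layer solution exists.
\item If $u_+<0$, there is a smooth curve $\Gamma=\Gamma^-\cup\{S_\sharp\}\cup\Gamma^+$ whose two branches leave every compact subset of $\cQ$. On $\Gamma^-$ one has $|u|<|u_\sharp|$, and $\theta$ increases with $|u|$. The set $\cQ\setminus\Gamma$ has two components. Let $\Sigma$ be the one that contains the points just below $S_\sharp$.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Subsonic case} ($M_+<1$). A solution exists if and only if $(u_-,\theta_-)\in\Gamma$.
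\item \textbf{Transonic case} ($M_+=1$). A solution exists if and only if $(u_-,\theta_-)\in\Gamma\cup\Sigma$.
\item \textbf{Supersonic case} ($M_+>1$). A solution exists if and only if $(u_-,\theta_-)\in\Sigma$.
\end{enumerate}
The solution is unique. It converges exponentially, with all derivatives, except in case (b) with data in $\Sigma$. There $|u^\mB-u_+|$ is of exact order $1/x$, and the $n$-th derivatives of $U^\mB$ are $O(x^{-n-1})$. A nonconstant $u^\mB$ has at most two critical points. For the gas \eqref{ideal}, $\theta^\mB$ is also piecewise monotone.
\end{itemize}
\end{theorem}

\begin{remark}
In the setting of \cite{WWY}, $\Gamma^-$ is their $\Gamma_1$, $\Gamma_3$ or $\Gamma_5$, and $\Gamma^+$ is their $\Gamma_2$, $\Gamma_4$ or $\Gamma_6$. The orbits depend on $\mu$ and $\kappa$ only through $\mu/\kappa$. Their criterion for the monotonicity of $\Gamma^+$ therefore applies to every gas \eqref{ideal} with constant Prandtl number.
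\end{remark}

For the second result we take the gas \eqref{ideal} with constant $\mu,\kappa$, exactly as in \cite{WWY}. Put $M=\min\{M_+,1\}$ and
\begin{gather}
\Pr=\frac{\gamma R\mu}{(\gamma-1)\kappa},\qquad
d=\Pr\,\frac{\gamma M_+^2\bigl(2+(\gamma-1)M_+^2\bigr)}{2(1+\gamma M_+^2)^2}\le\frac{\gamma\Pr}{2(\gamma+1)},\label{d}\\
\chi=\frac{\gamma(\gamma-1)M^3-(\gamma-1)M^2-2M-2}{\bigl(2+(\gamma-1)M^2\bigr)(1+\gamma M)}<1 .\label{chi}
\end{gather}
The inequality in \eqref{d} is equivalent to $(M_+^2-1)^2\ge0$. For $M_+\ge1$ we have $\chi=(\gamma-3)/(\gamma+1)$. The cubic in \eqref{chi} has exactly one positive root $M_\gamma$. Hence $\chi>0$ if and only if $\gamma>3$ and $M_+>M_\gamma$, and in that case $M_\gamma<1$. If $\Pr<2/(\gamma+1)$, then $d<\gamma/(\gamma+1)^2<1/4$, and we define $\beta\in(\frac12,1)$ by
\[
\beta(1-\beta)=d .
\]

Let $L$ be the linearization of \eqref{NS} at $U^\mB$, and let $H^\infty=\bigcap_nH^n(\Rp)$. We call $\lambda$ an \emph{eigenvalue} if $LV=\lambda V$ for some nonzero $V\in H^\infty$ whose last two components vanish at $x=0$. A \emph{strong solution} of \eqref{NS}, \eqref{BC} is a solution with $U-U^\mB\in C([0,T];H^1)$ and $(u-u^\mB,\theta-\theta^\mB)\in L^2(0,T;H^2)$.

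\begin{theorem}\label{thm:B}
Consider the gas \eqref{ideal} with constant $\mu,\kappa$. Let $u_+<0$ and $\Pr<2/(\gamma+1)$. If $M_+\le1$, let $\cO=\Gamma^-$. If $M_+>1$, let $\cO$ be any orbit of the stationary equations that lies in $\Sigma$ and passes sufficiently close to a fixed point of $\Gamma^-$.
\begin{enumerate}[label=(\roman*)]
\item Both $\Gamma^-$ and $\cO$ end at the corner $(u,\theta)=(0,0)$.
\item Suppose that
\begin{equation}\label{crit}
\chi>\frac{\beta(1-\beta)}{\beta^2+2\beta-1},\qquad \chi\ne\frac{1-\beta}{\beta}.
\end{equation}
Let $n\ge1$. If $(u_-,\theta_-)\in\cO$ is close enough to $(0,0)$, then $U^\mB$ has at least $n$ distinct eigenvalues with $\re\lambda>0$.
\item Each layer in (ii) is nonlinearly unstable. There is $\eta_*>0$ with the following property. For all small $\varepsilon>0$ there are a time $T_\varepsilon=O(|\log\varepsilon|)$ and smooth data $U_0^\varepsilon$ satisfying \eqref{BC}, with $\|U_0^\varepsilon-U^\mB\|_{H^m}\le C_m\varepsilon$ for every $m$, such that any strong solution on $[0,T_\varepsilon]$ with these data satisfies
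\[
\|U(T_\varepsilon)-U^\mB\|_{L^2}\ge\eta_* .
\]
\end{enumerate}
In particular, unstable layers exist whenever
\begin{equation}\label{simple}
\gamma>3,\qquad M_+>M_\gamma,\qquad \Pr<\min\Bigl\{\frac2{\gamma+1},\frac\chi2\Bigr\}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:simple}
If $\chi>0$ and $d<\chi/(1+\chi)^2$, then $\beta>1/(1+\chi)$. This means $\chi>(1-\beta)/\beta$, which implies \eqref{crit}. Under \eqref{simple} we have $d<\chi/4<\chi/(1+\chi)^2$, so the last assertion follows from (ii) and (iii). The same test shows that for $\gamma=5$ there are unstable layers for all $M_+\ge1$ and all $\Pr<1/3$.
\end{remark}

\begin{remark}
Part (i) holds for every $\gamma>1$. The six gases tabulated in \cite{WWY} all satisfy $\Pr<2/(\gamma+1)$. For them, the point at which $\Gamma^-$ meets $\theta=0$ is thus the corner, where the density is infinite.
\end{remark}

\section{Proof of the Existence Theorem}\label{sec:exist}

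\subsection{Reduction to a planar autonomous system}

The mass flux $\rho^\mB u^\mB=\rho_+u_+$ is constant, and it is negative at $x=0$. This excludes $u_+\ge0$. Let $u_+<0$, drop the superscript $\mB$, and put
\[
j=-\rho_+u_+,\qquad \Pi=p_++j^2v_+,\qquad H=e_++p_+v_++\tfrac12u_+^2 .
\]
Since $u=-jv$, we may use $(v,\theta)$ as coordinates on $\cQ$. One integration of the momentum and energy equations gives
\begin{equation}\label{ode}
\mu j\,v'=F,\qquad \kappa\,\theta'=jG,
\end{equation}
where
\[
F=\Pi-j^2v-p,\qquad G=H-\Pi v+\tfrac12j^2v^2-e .
\]
Layers are the forward orbits of \eqref{ode} in $\cQ$ that tend to $S_+$. In particular they are unique.

Subscripts will denote derivatives in the variables $(v,s)$, and $\partial_v,\partial_\theta$ derivatives in $(v,\theta)$. From $dG=-F\,dv-\theta\,ds$ and $\theta_v=-p_s$ we obtain
\begin{equation}\label{signs}
\partial_\theta F=-\frac{p_s}{\theta_s}<0,\qquad \partial_\theta G=-\frac\theta{\theta_s}<0,\qquad \partial_vG=-F-\frac{\theta p_s}{\theta_s}.
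\end{equation}
The function $\Lambda=s+G/\theta$ is a strict Lyapunov function, because
\begin{equation}\label{lyap}
\Lambda'=-\frac{\mu j(v')^2}{\theta}-\frac{\kappa(\theta')^2}{j\theta^2}.
\end{equation}
Hence every $\alpha$- or $\omega$-limit point in $\cQ$ is an equilibrium.

The description of the equilibria in the next lemma is classical \cite{Weyl,Gil}. We include the proof because it also yields the two sign conditions that we need.

\begin{lemma}\label{lem:eq}
If $M_+<1$, there is at most one equilibrium besides $S_+$, and it is supersonic. If $M_+=1$, there is none. If $M_+>1$, there is exactly one, $S_*$, which is subsonic and has $v_*<v_+$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $G>0$ wherever $v<v_\sharp$ and $F\ge0$;
\item if $M_+\ge1$, then $G>0$ wherever $v\ge v_\sharp$ and $s<s_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F(v,s)$ is strictly concave in $v$ and strictly decreasing in $s$. By \eqref{BW}, the sets $I_s=\{v:F(v,s)>0\}$ are nested intervals, possibly empty. The set $\{F=0\}$ is a smooth graph $s=\hat s(v)$ over their union $I$, and each $I_s=\{\hat s>s\}$ has compact closure in $I$.

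We have $\hat s'=-(j^2+p_v)/p_s$, which is positive at subsonic states and negative at supersonic ones. At a critical point, $\hat s''=-p_{vv}/p_s<0$. So $\hat s$ has exactly one critical point $v_c$, its maximum. The function $\hat G(v)=G(v,\hat s(v))$ satisfies
\begin{equation}\label{Ghat}
\hat G'=-\theta\hat s',\qquad \hat G''(v_c)>0 .
\end{equation}
It therefore decreases for $v<v_c$ and increases for $v>v_c$. Its zeros are the equilibria, which settles the cases $M_+\le1$.

If $M_+>1$, then $I_{s_+}=(v_1,v_+)$ with $v_1<v_c<v_+$, and
\[
\hat G(v_1)=G(v_1,s_+)=\int_{v_1}^{v_+}F(v,s_+)\,dv>0>\hat G(v_c).
\]
Thus the second zero $v_*$ exists and lies in $(v_1,v_c)$.

For (i), $F\ge0$ means $v\in I$ and $s\le\hat s(v)$, so $G\ge\hat G(v)>0$. For (ii), $F(v,s_+)$ is positive for $v_\sharp\le v<v_+$ and negative for $v>v_+$. Hence $G(v,s_+)=\int_v^{v_+}F(v',s_+)\,dv'\ge0$ for $v\ge v_\sharp$, and it remains to use $G_s<0$.
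\end{proof}

At an equilibrium, the Jacobian matrix of \eqref{ode} has negative off-diagonal entries by \eqref{signs}, and its second diagonal entry is negative. Its eigenvalues are therefore real and distinct. The smaller one is negative and has an eigenvector of positive slope in the $(v,\theta)$-plane. The determinant is a positive multiple of $j^2+p_v$. So a subsonic equilibrium is a saddle and a supersonic one is a sink.

If $M_+=1$, the larger eigenvalue at $S_+$ is zero, and the curve $F=0$ is tangent to its eigenvector. By \eqref{Ghat}, the vector field vanishes to exactly second order along this curve, and its direction $(0,1)$ is not in the range of the Jacobian. Hence $S_+$ is a saddle-node with nonzero quadratic coefficient \cite[Theorem 2.19]{DLA}.

Let $\Gamma$ be the stable manifold of $S_\sharp$, or the strong stable manifold if $M_+=1$. It consists of $S_\sharp$ and two orbits $\Gamma^\pm$. We let $\Gamma^-$ be the one that arrives from $v<v_\sharp$.

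Neither orbit has an $\alpha$-limit point in $\cQ$. Such a point would be an equilibrium. It cannot be $S_\sharp$ by \eqref{lyap}, and it cannot be a sink because the orbit tends to $S_\sharp$. So $\Gamma$ is a properly embedded line. By the Jordan curve theorem, $\cQ\setminus\Gamma$ has two components, one on each side of $\Gamma$.

Along a nonconstant orbit, \eqref{signs} gives the crossing rules
\begin{equation}\label{cross}
F=0\ \Longrightarrow\ GF'<0,\qquad\qquad G=0,\ F>0\ \Longrightarrow\ G'<0 .
\end{equation}
It follows that $\{F>0,\,G>0\}$ is backward invariant. This set contains the part of $\Gamma^-$ near $S_\sharp$, so $v'>0$ and $\theta'>0$ on all of $\Gamma^-$.

It also follows that $\{F>0,\,G<0\}$ is forward invariant. Every zero of $F$ is simple, and at a zero with $F'>0$ the orbit enters this set. So $F$ has at most two zeros. For the gas \eqref{ideal}, we have $G'=(j^2v-\Pi)v'$ at the zeros of $G$. The first factor vanishes at most once, since $v'<0$ for $v\ge\Pi/j^2$. Between the finitely many zeros of the two factors, $G$ can vanish at most once. This proves the monotonicity statements.

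\subsection{Subsonic case: $M_+<1$}

Here $S_+$ is a saddle, so the orbits that tend to it are exactly those in $\Gamma$. They converge exponentially.

\subsection{Transonic and supersonic cases: $M_+\ge1$}

Let $\cR=\{F<0,\ v<v_\sharp\}$. In $\cR$ the volume $v$ decreases. By Lemma~\ref{lem:eq}(i) and \eqref{cross}, no orbit leaves $\cR$ through $F=0$. Thus $\cR$ is forward invariant. All equilibria have $v\ge v_\sharp$, so an orbit that enters $\cR$ tends to none of them.

\begin{lemma}
A forward orbit that does not enter $\cR$ is global and tends to an equilibrium.
\end{lemma}

\begin{proof}
Along the orbit, $v'\ge0$ whenever $v<v_\sharp$, and $v'<0$ whenever $v\ge\Pi/j^2$. So $v$ stays in a compact subinterval of $(0,\infty)$. Uniformly on this interval, $e\to\infty$ as $\theta\to\infty$. Hence $G<0$ for large $\theta$, and $\theta$ is bounded above.

Uniformly on the same interval, $s<s_+$ when $\theta$ is small. At such a point of the orbit, $G>0$: use Lemma~\ref{lem:eq}(i) if $v<v_\sharp$, and Lemma~\ref{lem:eq}(ii) otherwise. So $\theta$ stays away from zero. The orbit is relatively compact in $\cQ$, and \eqref{lyap} gives convergence.
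\end{proof}

Let $B'$ be the set of points whose orbits enter $\cR$. Let $B$ be the set of points outside $\Gamma$ whose orbits tend to $S_+$. By the lemma, $\cQ\setminus\Gamma$ is the disjoint union of $B$ and $B'$.

The set $B'$ is open and contains the points just above $S_\sharp$. The set $B$ is open and nonempty. Indeed, for $M_+>1$ it is the basin of a sink, and for $M_+=1$ it consists of the orbits that enter the open parabolic sector of the saddle-node. So $B$ and $B'$ are the two components, and $B=\Sigma$.

The orbits in $\Gamma$ tend to $S_+$ if $M_+=1$, and to $S_*$ if $M_+>1$. This proves (b) and (c). Convergence is exponential at a sink and on a strong stable manifold. In the remaining case, the orbit approaches exponentially a nonconstant solution on a center manifold. There $v'=k_0(v-v_+)^2+O(|v-v_+|^3)$ with $k_0\neq0$, which gives the algebraic rates as in \cite{KNNZ}. Theorem~\ref{thm:A} is proved.\qed

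\section{Proof of the Instability Theorem}\label{sec:inst}

We fix an orbit and move the wall along it toward the corner. The device of studying the Evans function while the wall recedes along a fixed orbit is taken from the standing-shock limit of \cite{SZ,CHNZ,Zum}. There the wall approaches a constant state. Here it approaches a singular point of \eqref{ode}.

\subsection{Orbits issuing from the corner}

By scaling $\rho$, $\theta$ and $(t,x)$, we may assume $j=R=\mu=1$ and $\kappa=1/k$, where $k=(\gamma-1)\Pr/\gamma$. Put $w=-u$ and $c_v=1/(\gamma-1)$. Then \eqref{NS} reads
\begin{equation}\label{flux}
\rho_t=J_x,\qquad J_t=P_x,\qquad \mathcal E_t=E_x,
\end{equation}
where $J=\rho w$, $\mathcal E=\rho(c_v\theta+\frac12w^2)$, and the fluxes $P,E$ are defined by
\begin{equation}\label{PE}
w_x=P-J\Bigl(w+\frac\theta w\Bigr),\qquad \theta_x=k\Bigl[E-Pw+J\bigl(\tfrac12w^2-c_v\theta\bigr)\Bigr].
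\end{equation}
On a layer, $(J,P,E)=(1,\Pi,H)$, $v=w$ and $p=\theta/w$. A direct computation gives $kH=d\,\Pi^2$.

In the mass coordinate $y$, defined by $dy=dx/w$, system \eqref{ode} becomes polynomial:
\begin{equation}\label{wp}
w_y=w(\Pi-w-p),\qquad p_y=k\bigl(H-\Pi w+\tfrac12w^2-c_vpw\bigr)-p(\Pi-w-p).
\end{equation}
On the invariant line $w=0$ we have $p_y=(p-\beta\Pi)(p-(1-\beta)\Pi)$. The point $S_0=(0,\beta\Pi)$ is a source of \eqref{wp}, with eigenvalues
\[
\sigma=(1-\beta)\Pi>0,\qquad \tau=(2\beta-1)\Pi>0 .
\]
We call an orbit \emph{cold} if it tends to $S_0$ as $y\to-\infty$. On a cold orbit, $w$ and $\theta=pw$ tend to zero. So the next lemma proves Theorem~\ref{thm:B}(i).

\begin{lemma}
If $\Pr<2/(\gamma+1)$, then $\Gamma^-$ is cold. So is every orbit that passes sufficiently close to a given point of $\Gamma^-$.
\end{lemma}

\begin{proof}
At $S_\sharp$ we have $w_\sharp+p_\sharp=\Pi$ and $w_\sharp\le\gamma p_\sharp$. Hence $p_\sharp\ge\Pi/(\gamma+1)$ and $kc_vw_\sharp\le\Pr\,\Pi/(\gamma+1)$. Since $\Pr<1$ and $d<\gamma/(\gamma+1)^2$, any $p_0$ slightly below $\Pi/(\gamma+1)$ satisfies
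\[
kc_vw_\sharp<p_0<p_\sharp,\qquad kH<p_0(\Pi-p_0).
\]
On the line $p=p_0$, the derivative $p_y$ is a convex function of $w$. It equals $kH-p_0(\Pi-p_0)<0$ at $w=0$, and $(p_\sharp-p_0)(kc_vw_\sharp-p_0)<0$ at $w=w_\sharp$. It is thus negative in between.

Followed backward, $\Gamma^-$ therefore stays in $(0,w_\sharp]\times[p_0,\Pi]$. Since $w$ is monotone and $\Gamma^-$ leaves every compact subset of $\cQ$, we get $w\to0$. The $\alpha$-limit set is a compact invariant subset of $\{w=0,\ p\ge p_0\}$. As $p_0>(1-\beta)\Pi$, it is $\{S_0\}$. The second assertion holds because $S_0$ is a source.
\end{proof}

Parametrize $\cO$ by $y\in\mathbb R$. It converges exponentially at both ends, also when $M_+=1$, since then $\cO\subset\Gamma$. The layers in Theorem~\ref{thm:B}(ii) are its restrictions to $y\ge-\ell$, with $\ell$ large.

\subsection{The eigenvalue problem}

For a perturbation proportional to $\me^{\lambda t}$ we use the unknown
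\[
W=(a,b,f,g,h)=\Bigl(\frac{\delta w}{w},\frac{\delta\theta}{\theta},\delta J,\frac{\delta P}{\Pi},\frac{\delta E}{H}\Bigr).
\]
Linearizing \eqref{flux} and \eqref{PE} gives
\begin{equation}\label{ev}
\begin{aligned}
a_y&=\Pi g-(w+p)f+(2p-\Pi)a-pb,\\
b_y&=\frac kp\Bigl[Hh-\Pi wg+\bigl(\tfrac12w^2-c_v\theta\bigr)f+(w-\Pi)wa-\bigl(H-\Pi w+\tfrac12w^2\bigr)b\Bigr],\\
f_y&=\lambda(f-a),\qquad\qquad g_y=\frac{\lambda w}{\Pi}f,\\
h_y&=\frac\lambda H\Bigl[c_v\theta(f+b-a)+\tfrac12w^2(f+a)\Bigr].
\end{aligned}
\end{equation}
We write this system as $W_y=\bA(y,\lambda)W$. Its last three equations have the form $\Phi_y=\lambda\bB(y)W$, where $\Phi=(f,g,h)$ is the flux part of $W$. A nonzero solution that decays exponentially at $+\infty$ and has $a(-\ell)=b(-\ell)=0$ yields an eigenfunction, with $\delta\rho=\rho(f-a)$.

The matrix $\bA$ converges exponentially to limits $\bA_\pm(\lambda)$ as $y\to\pm\infty$. We may thus use the conjugation lemma of M\'etivier and Zumbrun \cite{MZ}, see also \cite[Section 2.1]{NZ}. It states that for $\lambda$ near any given point there are invertible matrices
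\[
T_\pm(y,\lambda)=I+O(\me^{-\eta|y|}),\qquad \pm y\ge0,\quad\eta>0,
\]
analytic in $\lambda$, such that the solutions of \eqref{ev} are exactly the functions $T_\pm Z$ with $Z_y=\bA_\pm Z$.

At $-\infty$ the limit system is
\[
a_y=\Pi\bigl[g-\beta f+(2\beta-1)a-\beta b\bigr],\quad b_y=\sigma(h-b),\quad f_y=\lambda(f-a),\quad g_y=h_y=0 .
\]
For every $\lambda$ it has the plane of constant solutions
\begin{equation}\label{r0}
b=h,\qquad a=f=\frac{g-\beta h}{1-\beta}.
\end{equation}
For small $\lambda$, the invariant subspace $g=h=0$ carries three simple eigenvalues $\nu_i$ with analytic eigenvectors $r_i(\lambda)$:
\begin{equation}\label{modes}
\begin{aligned}
\nu_1&=-\sigma,& r_1(0)&=(1,1,0,0,0),\\
\nu_2&=\tau+O(\lambda),& r_2(0)&=(1,0,0,0,0),\\
\nu_3&=-\frac{1-\beta}{2\beta-1}\lambda+O(\lambda^2),\qquad& r_3(0)&=\Bigl(\frac\beta{2\beta-1},0,1,0,0\Bigr).
\end{aligned}
\end{equation}
The third mode is the density wave mentioned in the introduction. On $y\le0$, every solution of \eqref{ev} has the form
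\begin{equation}\label{expand}
W=T_-\Bigl(r_0+\sum_{i=1}^3\xi_i\me^{\nu_iy}r_i\Bigr),
\end{equation}
with $r_0$ in the plane \eqref{r0}. Let $\Psi\in\mathbb C^3$ be the flux part of $r_0+\xi_3r_3$. It determines $r_0$ and $\xi_3$, and $|r_0|+|\xi_3|\le C|\Psi|$.

From now on, $\lambda\to0$ in an arbitrary closed subsector of $\re\lambda>0$. In Sections~\ref{ss:sub} and \ref{ss:sup} we construct two linearly independent solutions $W^1,W^2$ of \eqref{ev}. They are analytic in $\lambda$, decay exponentially at $+\infty$, and have limits $W^1_0,W^2_0$ as $\lambda\to0$. The first limit is the translation mode
\[
W^1_0=(w_x/w,\ \theta_x/\theta,\ 0,0,0).
\]
This mode is unbounded at $-\infty$, so its coefficient $\xi_1$ is nonzero. We may therefore rescale $W^1$, and subtract a bounded multiple of it from $W^2$, so that
\begin{equation}\label{norm}
\xi_1=1\ \text{ for }W^1,\qquad \xi_1=0\ \text{ for }W^2 .
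\end{equation}

Below, $\Phi$ and $\Psi$ refer to this normalized $W^2$. Put $y_\lambda=-|\lambda|^{-1/2}$. Then \eqref{expand} gives
\begin{equation}\label{bound}
|W^2(y)|\le C\bigl(\me^{\tau y/2}+|\Psi|\bigr)\quad\text{on }[y_\lambda,0],
\end{equation}
and $\Phi(y_\lambda)=\Psi+o(|\Psi|)+o(\lambda)$. Integrating the flux equations, we find
\begin{equation}\label{match}
\Psi+o(|\Psi|)=\Phi(0)-\lambda\int_{y_\lambda}^0\bB W^2\,dy+o(\lambda).
\end{equation}
By \eqref{bound}, the integral term is $O(\lambda)+o(|\Psi|)$.

\begin{proposition}\label{prop}
Suppose that $\Psi(\lambda)/m(\lambda)\to(f_0,g_0,h_0)$, where $m$ is a scalar analytic function with $|m(\lambda)|\ge|\lambda|$, and $f_0\ne g_0$. Suppose that
\[
\chi_0:=\frac{h_0-g_0}{g_0-f_0}
\]
lies in $(0,1)$ and satisfies \eqref{crit} in place of $\chi$. Then
\[
q:=\frac{(2\beta-1)\chi_0}{\beta(\beta\chi_0-1+\beta)}
\]
satisfies $|q|>1$. For each root $z$ of $\me^z=q$, the layer on $y\ge-\ell$ has an eigenvalue
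\[
\lambda=\frac{2\beta-1}{1-\beta}\cdot\frac{z+o(1)}{\ell},\qquad \ell\to\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{crit}, $q$ is finite. The inequality $|q|>1$ is equivalent to the two inequalities
\[
(\beta^2+2\beta-1)\chi_0>\beta(1-\beta),\qquad (1-\beta)\chi_0<\beta .
\]
The first is part of \eqref{crit}, and the second follows from $\chi_0<1$.

Every zero of $D_\ell(\lambda)=(b^1a^2-a^1b^2)(-\ell,\lambda)$ is an eigenvalue. Here $a^i,b^i$ are the first two components of $W^i$. Put $\lambda=(2\beta-1)z/((1-\beta)\ell)$, with $z$ in a compact subset of $\re z>0$, and let $\ell\to\infty$. Then $\me^{-\nu_3\ell}\to\me^z$. By \eqref{expand} and \eqref{norm},
\[
\me^{-\sigma\ell}W^1(-\ell)\to(1,1,0,0,0).
\]
In $W^2(-\ell)/m$, the term containing $\xi_2$ is $O(\ell\me^{-\tau\ell/2})$. The other terms converge, and \eqref{r0} and \eqref{modes} give their limits. Uniformly in $z$,
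\begin{align*}
\frac{\me^{-\sigma\ell}D_\ell}{m}&\longrightarrow
\frac{g_0-\beta h_0}{1-\beta}-h_0+\frac{\beta}{2\beta-1}\Bigl(f_0-\frac{g_0-\beta h_0}{1-\beta}\Bigr)\me^z\\
&\quad=\frac{(g_0-f_0)\chi_0}{1-\beta}\Bigl(\frac{\me^z}q-1\Bigr).
\end{align*}
The zeros of the limit satisfy $\re z=\log|q|>0$. Hurwitz's theorem completes the proof.
\end{proof}

The equation $\me^z=q$ has infinitely many roots. To prove Theorem~\ref{thm:B}(ii), it therefore remains to construct $W^1,W^2$ and to compute $\chi_0$.

\subsection{Subsonic and transonic cases: $M_+\le1$}\label{ss:sub}

The matrix $\bA_+(0)$ is block triangular. Its eigenvalues are $0,0,0$ and $w_+$ times those of \eqref{ode} at $S_+$. Exactly one of them is negative. Continuing this simple eigenvalue and applying $T_+$, we obtain $W^1$. At $\lambda=0$ the decaying solutions form a line, so we may take $W^1_0$ to be the translation mode. The flux of $W^1$ at $y=0$ equals $-\lambda\int_0^\infty\bB W^1dy=O(\lambda)$.

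The second solution is the sound wave that moves away from the wall. Consider a perturbation $\me^{\lambda t+\nu x}$ of the far-field state, and write $\lambda=(w_++\omega)\nu$. The linearized equations become
\begin{equation}\label{disp}
\begin{gathered}
\omega\,\delta\rho+\rho_+\delta u=0,\qquad
(\omega-w_+\nu)\,\delta u+\delta\theta+w_+\theta_+\delta\rho=0,\\
(c_v\omega-w_+\nu/k)\,\delta\theta+\theta_+\delta u=0 .
\end{gathered}
\end{equation}
They have a nonzero solution when
\[
\omega-w_+\nu=\frac{\theta_+}{\omega}+\frac{\theta_+}{c_v\omega-w_+\nu/k}.
\]
By the implicit function theorem, there is an analytic root $\omega=-c_++k_1\nu+O(\nu^2)$. Differentiating the relation shows that $k_1>0$. Thus
\[
\lambda=(w_+-c_+)\nu+k_1\nu^2+O(\nu^3).
\]
We invert this with $\nu\sim-\lambda/(c_+-w_+)$ if $M_+<1$, and with $\nu\sim-\sqrt{\lambda/k_1}$ if $M_+=1$. In both cases $\nu$ is analytic in the sector, $\re\nu<0$, and $\nu\to0$.

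Normalize $\delta\rho=1$, let $r_+(\lambda)$ be the corresponding eigenvector of $\bA_+(\lambda)$, and set $W^2=T_+\me^{w_+\nu y}r_+$. As $\nu\to0$, we have $\rho_+\delta u\to c_+$ and $\rho_+\delta\theta\to(\gamma-1)\theta_+$. Therefore
\[
\frac{\bB(+\infty)r_+}{w_+}=\Bigl(\delta\rho,\frac{\delta J}\Pi,\frac{\delta\mathcal E}H\Bigr)\longrightarrow
\Bigl(1,\ \frac{w_+-c_+}{\Pi},\ 1-\frac{w_+c_+}{H}\Bigr)=:(f_0,g_0,h_0).
\]
With $m=\lambda/\nu$, so that $\lambda=o(m)$, we obtain
\[
\Phi(0)=-\lambda\int_0^\infty\bB W^2\,dy=m\bigl[(f_0,g_0,h_0)+o(1)\bigr].
\]
The normalization \eqref{norm} changes $\Phi(0)$ only by $O(\lambda)$. By \eqref{match}, $\Psi/m\to(f_0,g_0,h_0)$.

Finally, $g_0-f_0=-(c_++p_+)/\Pi\neq0$, and
\[
1+\chi_0=\frac{h_0-f_0}{g_0-f_0}=\frac{w_+c_+\Pi}{H(c_++p_+)}
=\frac{2(\gamma-1)M_+(1+\gamma M_+^2)}{\bigl(2+(\gamma-1)M_+^2\bigr)(1+\gamma M_+)}=1+\chi .
\]
So Proposition~\ref{prop} applies.

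\subsection{Supersonic case: $M_+>1$}\label{ss:sup}

Now $\bA_+(0)$ has two simple negative eigenvalues. They give two solutions that are analytic near $\lambda=0$ and decay at a uniform exponential rate. At $\lambda=0$ these span the solutions with zero flux, one of which is the translation mode. Choose $W^1,W^2$ accordingly and impose \eqref{norm}. Then
\[
\Phi(0)=-\lambda\int_0^\infty\bB W_0^2\,dy+o(\lambda).
\]
By \eqref{match}, $\Psi=O(\lambda)$. Using \eqref{bound} and dominated convergence in \eqref{match}, we get
\[
\frac\Psi\lambda\longrightarrow-\int_{\mathbb R}\bB W^2_0\,dy=:(f_0,g_0,h_0).
\]
Moreover, $W_0^2=(a,b,0,0,0)$ contains only the second mode in \eqref{expand}. After rescaling, $(a,b)=\me^{\tau y}\bigl((1,0)+o(1)\bigr)$ as $y\to-\infty$.

We claim that $a>0>b$ everywhere. On a cold orbit $w<\Pi$, because $w_y<0$ for $w\ge\Pi$. So the system for $(a,b)$ has negative off-diagonal entries, and the quadrant $a>0>b$ is forward invariant. Near $-\infty$ we have $a>0$, and the coefficient of $b$ in the equation for $b$ tends to $-\sigma$. Integrating that equation from $-\infty$ gives $b<0$ there, which proves the claim.

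From \eqref{wp} and \eqref{ev} we have $(wa)_y=-w^2a-\theta(b-a)$. Hence $\int\theta(b-a)\,dy=-\int w^2a\,dy$, and
\[
f_0=\int a\,dy>0,\qquad g_0=0,\qquad h_0=\frac{c_v-\frac12}{H}\int w^2a\,dy .
\]
Consequently
\begin{equation}\label{chi0}
\chi_0=\frac{\gamma-3}{2(\gamma-1)H}\cdot\frac{\int w^2a\,dy}{\int a\,dy}.
\end{equation}
The conditions on $\chi_0$ in Proposition~\ref{prop} are open. So the next lemma completes the proof of Theorem~\ref{thm:B}(ii).

\begin{lemma}
Let $\cO_n$ be the orbits through points of $\Sigma$ that converge to a point of $\Gamma^-$. Then $\chi_0(\cO_n)\to(\gamma-3)/(\gamma+1)$.
\end{lemma}

\begin{proof}
Return to the variable $x$. The vector $Z_n=(\delta w,\delta\theta)=(wa,\theta b)$ solves the variational equation of \eqref{ode} along $\cO_n$ and lies in the quadrant $\delta w>0>\delta\theta$. The integrals in \eqref{chi0} are $\int\delta w\,dx$ and $\int w^{-2}\delta w\,dx$.

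One branch of the unstable manifold of the saddle $S_*$ lies in $\Sigma$. By Theorem~\ref{thm:A} it ends at $S_+$, so it is the shock profile. The orbits $\cO_n$ follow $\Gamma^-$ into a small neighborhood $\mathcal N$ of $S_*$ and leave along this branch. Shift $x$ so that they converge to the shock profile locally uniformly, and normalize $|Z_n(0)|=1$. They cross a fixed transversal to $\Gamma^-$ in $\mathcal N$ at $x=-x_n$, where $x_n\to\infty$.

Let $l$ be a left eigenvector for the positive eigenvalue at $S_*$. Since the off-diagonal entries of the Jacobian are negative, we may take $l$ with signs $(+,-)$. On our quadrant, $l\cdot Z$ is then comparable to $|Z|$. For $\mathcal N$ small, it follows that $(l\cdot Z_n)'\ge\eta\,l\cdot Z_n$ in $\mathcal N$, with $\eta>0$. Since $S_+$ is a sink, after decreasing $\eta$ we obtain
\[
|Z_n(x)|\le C\me^{-\eta|x|}\qquad\text{for }x\ge-x_n,
\]
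uniformly in $n$.

The part $x<-x_n$ contributes only $O(|Z_n(-x_n)|)=o(1)$ to both integrals. Indeed, in a small backward invariant neighborhood of $S_0$ we have $a_y\ge\tau a/2$, because $b<0$. The remaining piece of the orbit has bounded duration and stays in a compact subset of $\cQ$.

Along a subsequence, $Z_n$ converges to a nonzero solution of the variational equation along the shock profile, and this solution decays at $-\infty$. As $S_*$ is a saddle, it is a multiple of the derivative of the profile. Dominated convergence gives
\[
\frac{\int\delta w\,dx}{\int w^{-2}\delta w\,dx}\longrightarrow\frac{w_+-w_*}{w_*^{-1}-w_+^{-1}}=w_+w_* .
\]
The limit does not depend on the subsequence. Finally, $w_+$ and $w_*$ are the roots of $(c_v+\frac12)w^2-(c_v+1)\Pi w+H$. Hence $w_+w_*=2(\gamma-1)H/(\gamma+1)$, and we insert this in \eqref{chi0}.
\end{proof}

\subsection{Nonlinear instability}

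Fix a layer from Theorem~\ref{thm:B}(ii). We follow Grenier's method of high-order approximate solutions \cite{Gre}. Let $\|\cdot\|$ and $\|\cdot\|_1$ be the norms of $L^2(\Rp)$ and $H^1(\Rp)$. Write \eqref{NS} as $U_t=\mathcal F(U)$, that is,
\begin{gather*}
\rho_t=-u\rho_x-\rho u_x,\qquad u_t=\frac{u_{xx}}\rho-uu_x-\theta_x-\frac{\theta\rho_x}\rho,\\
\theta_t=\frac{\theta_{xx}}{kc_v\rho}-u\theta_x-\frac{\theta u_x}{c_v}+\frac{u_x^2}{c_v\rho}.
\end{gather*}

\begin{lemma}\label{lem:energy}
There are $\eta_0,K>0$, depending only on the layer, with the following property. Let $U^a$ be smooth and satisfy \eqref{BC}, with $\|U^a-U^\mB\|_{H^3}\le\eta_0$, and put $r=U^a_t-\mathcal F(U^a)$. Let $U$ be a strong solution and $V=U-U^a$. As long as $\|V\|_1\le\eta_0$,
\[
\frac d{dt}\|V\|_1^2\le K\bigl(\|V\|_1^2+\|r\|_1^2\bigr).
\]
Moreover, the real parts of the eigenvalues are bounded above.
\end{lemma}

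\begin{proof}
Write $V=(\phi,\psi,\vartheta)$. For $\eta_0$ small, the densities are bounded above and below, and
\[
\Bigl|\psi_t-\frac{\psi_{xx}}\rho\Bigr|+\Bigl|\vartheta_t-\frac{\vartheta_{xx}}{kc_v\rho}\Bigr|\le C\bigl(|V|+|V_x|+\psi_x^2+|r|\bigr).
\]
Test these equations with $\psi-\psi_{xx}$ and $\vartheta-\vartheta_{xx}$, using $\psi=\vartheta=0$ at $x=0$. Since $\|\psi_x\|_{L^4}^4\le C\|\psi_x\|^3\|\psi_{xx}\|$, we get, for some $c>0$,
\[
\frac d{dt}\|(\psi,\vartheta)\|_1^2+c\|(\psi,\vartheta)_{xx}\|^2\le C\bigl(\|V\|_1^2+\|r\|^2\bigr).
\]
Next, $\phi_t+u\phi_x=-\rho\psi_x-\psi\rho^a_x-\phi u^a_x-r_1$. Test this equation with $\phi$ and its derivative with $\phi_x$, after the usual mollification. The boundary terms have the good sign because $u_-<0$. This gives
\[
\frac d{dt}\|\phi\|_1^2\le C\bigl(\|V\|_1+\|\psi_{xx}\|+\|r\|_1\bigr)\|V\|_1+C\|\psi_x\|_{L^\infty}\|\phi_x\|^2 .
\]
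We add the two inequalities and absorb the terms with $\psi_{xx}$. The same computation applies to $V_t=LV$ and bounds the growth rate of every eigenfunction.
\end{proof}

\begin{lemma}\label{lem:res}
Suppose that $\re\lambda>0$ and that $\lambda$ is not an eigenvalue. For every $Y\in H^\infty$, the equation $(\lambda-L)V=Y$ has a solution $V\in H^\infty$ whose last two components vanish at $x=0$.
\end{lemma}

\begin{proof}
The equation is \eqref{ev} with source terms in the last three rows. The eigenvalues of $\bA_+(\lambda)$ are the numbers $w_+\nu$, where $\nu$ runs over the five spatial exponents of the far-field system \eqref{disp}. None is purely imaginary when $\re\lambda>0$, since that system is symmetrizable and dissipative.

As $\lambda\to+\infty$, the exponents are asymptotic to $\lambda/w_+$, $\pm\sqrt{\rho_+\lambda}$ and $\pm\sqrt{kc_v\rho_+\lambda}$. So for all $\re\lambda>0$ exactly two have negative real part. By the conjugation lemma, the inhomogeneous system has an $L^2$ solution on the half-line, and the homogeneous $L^2$ solutions form a plane. On this plane the map $W\mapsto(a,b)(-\ell)$ is injective, hence bijective. We can therefore meet the boundary conditions. Higher regularity follows from the equation.
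\end{proof}

Let $\alpha_0\in(0,\infty)$ be the supremum of the real parts of the eigenvalues. Choose an eigenvalue $\lambda$ with $\alpha=\re\lambda>\alpha_0/2$, and an eigenfunction $V_{10}$, taken real if $\lambda$ is real. Choose $N$ with $2(N+1)\alpha>K$, and put
\[
U^a=U^\mB+\sum_{1\le m+n\le N}\varepsilon^{m+n}\me^{(m\lambda+n\bar\lambda)t}V_{mn},\qquad V_{nm}=\overline{V_{mn}} .
\]
Insert this in $U_t=\mathcal F(U)$ and expand in Taylor series. For $m+n\ge2$ we obtain the equations
\[
(m\lambda+n\bar\lambda-L)V_{mn}=Y_{mn},
\]
where $Y_{mn}\in H^\infty$ depends only on the terms of lower order. Since $(m+n)\alpha>\alpha_0$, Lemma~\ref{lem:res} solves them recursively. The solutions are unique, so they respect the conjugation symmetry.

The function $U^a$ is real and satisfies \eqref{BC}. If $\eta>0$ is small and $\varepsilon\me^{\alpha t}\le\eta$, then
\[
\|U^a-U^\mB\|_{H^3}\le\eta_0,\qquad \|r\|_1\le C(\varepsilon\me^{\alpha t})^{N+1}.
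\]
Take $U_0^\varepsilon=U^a(0)$, and define $T_\varepsilon$ by $\varepsilon\me^{\alpha T_\varepsilon}=\eta$. For $\eta$ small, Lemma~\ref{lem:energy}, Gronwall's inequality and a continuity argument give
\[
\|U(t)-U^a(t)\|_1\le C(\varepsilon\me^{\alpha t})^{N+1},\qquad 0\le t\le T_\varepsilon,
\]
with $C$ independent of $\varepsilon$ and $\eta$.

The number $c_0=\inf_t\|2\re(\me^{it\operatorname{Im}\lambda}V_{10})\|$ is positive. This is clear for real $\lambda$. Otherwise it holds because the real and imaginary parts of $V_{10}$ are linearly independent. Hence
\[
\|U(T_\varepsilon)-U^\mB\|\ge c_0\eta-C\eta^2\ge\tfrac12c_0\eta=:\eta_*
\]
for a fixed small $\eta$. This proves (iii). Together with Remark~\ref{rem:simple}, it completes the proof of Theorem~\ref{thm:B}.\qed

\medskip
We close with two comments on the scope of the result.

\begin{remark}
By Theorem~\ref{thm:B}, no stability theorem can cover all the layers classified in \cite{WWY}, in any of the three cases. The smallness assumption on the amplitude in \cite{KNNZ,WWZ} cannot simply be dropped.
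\end{remark}

\begin{remark}
The threshold $\gamma=3$ is sharp for the mechanism studied here. For $\gamma\le3$, formulas \eqref{chi} and \eqref{chi0} give $\chi_0\le0$ on every cold orbit considered above. Then $|q|<1$, and the limit function in the proof of Proposition~\ref{prop} has no zero with $\re z\ge0$. This does not exclude eigenvalues of other kinds. The stability of large outflow layers for $1<\gamma\le3$, the range that contains ordinary gases, remains open.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{CHS} Y. Chen, H. Hong, X. Shi, Stability of degenerate stationary solution to the outflow problem for full Navier--Stokes equations, arXiv:1811.08987.
\bibitem{CHNZ} N. Costanzino, J. Humpherys, T. Nguyen, K. Zumbrun, Spectral stability of noncharacteristic isentropic Navier--Stokes boundary layers, Arch. Ration. Mech. Anal. 192 (2009); arXiv:0706.3415.
\bibitem{DLA} F. Dumortier, J. Llibre, J. C. Art\'es, \emph{Qualitative Theory of Planar Differential Systems}, Springer, 2006.
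\bibitem{Gil} D. Gilbarg, The existence and limit behavior of the one-dimensional shock layer, Amer. J. Math. 73 (1951), 256--274.
\bibitem{Gre} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000), 1067--1091.
\bibitem{Hum} J. Humpherys, Spectral stability for strong ideal-gas shock layers, arXiv:2610.22660.
\bibitem{KNNZ} S. Kawashima, T. Nakamura, S. Nishibata, P. Zhu, Stationary waves to viscous heat-conductive gases in half-space: existence, stability and convergence rate, Math. Models Methods Appl. Sci. 20 (2010); arXiv:0912.4839.
\bibitem{KNZ} S. Kawashima, S. Nishibata, P. Zhu, Asymptotic stability of the stationary solution to the compressible Navier--Stokes equations in the half space, Comm. Math. Phys. 240 (2003), 483--500.
\bibitem{Mat} A. Matsumura, Inflow and outflow problems in the half space for a one-dimensional isentropic model system of compressible viscous gas, Methods Appl. Anal. 8 (2001), 645--666.
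\bibitem{MZ} G. M\'etivier, K. Zumbrun, Large viscous boundary layers for noncharacteristic nonlinear hyperbolic problems, Mem. Amer. Math. Soc. 175 (2005), no. 826.
\bibitem{NZ} T. Nguyen, K. Zumbrun, Long-time stability of large-amplitude noncharacteristic boundary layers for hyperbolic--parabolic systems, J. Math. Pures Appl. 92 (2009); arXiv:0804.1345.
\bibitem{SZ} D. Serre, K. Zumbrun, Boundary layer stability in real vanishing viscosity limit, Comm. Math. Phys. 221 (2001), 267--292.
\bibitem{WWZ} L. Wan, T. Wang, Q. Zou, Stability of stationary solutions to the outflow problem for full compressible Navier--Stokes equations with large initial perturbation, Nonlinearity 29 (2016), 1329--1354.
\bibitem{WWY} T. Wang, Y. Wang, Q. Yu, Existence of large boundary layer solutions for the outflow problem of full compressible Navier--Stokes equations, arXiv:2608.21738.
\bibitem{WYY} Y. Wang, Y.-F. Yang, Q. Yu, Existence of large boundary layer solutions to inflow problem of 1D full compressible Navier--Stokes equations, arXiv:2504.21830.
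\bibitem{Weyl} H. Weyl, Shock waves in arbitrary fluids, Comm. Pure Appl. Math. 2 (1949), 103--122.
\bibitem{Zum} K. Zumbrun, Stability of noncharacteristic boundary layers in the standing-shock limit, Trans. Amer. Math. Soc. 362 (2010); arXiv:0809.2584.
\end{thebibliography}

\end{document}
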